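\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\qd}{\operatorname{qd}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

\title{On the lower-order terms of the maximum quartet distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bandelt and Dress conjectured that the maximum quartet distance between two phylogenetic trees on $n$ leaves is $(\frac23+o(1))\binom n4$. This was recently proved by Pachter and by Gr\"unewald and Huang. Using an inequality between discrepancy and entropy, we show that the maximum is at most $\frac1{36}n^4-\frac56n^2\log_2n+O(n^2)$, which is tight when $n$ is a power of two. We also give a construction for every $n$, and conclude that the maximum equals $\frac23\binom n4+\binom n3-(\frac56+o(1))n^2\log_2n$.
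\end{abstract}

\section{Introduction}

Different genes, or different methods of inference, often suggest different evolutionary histories for the same species, and one needs a way to say how far apart two histories are. A history is modelled by a \emph{phylogenetic tree}: an unrooted tree whose internal vertices have degree three and whose leaves are labelled by the species. Any four leaves are split into two pairs by some edge, and this pairing is the \emph{quartet} that the tree induces on them. The \emph{quartet distance} $\qd(T_1,T_2)$ of two trees with the same leaves, introduced in~\cite{EMM}, is the number of four-element sets on which they induce different quartets. We write $\qd(n)$ for its maximum over trees with $n$ leaves. Labelling one tree at random gives $\qd(n)\ge\frac23\binom n4$, and Bandelt and Dress~\cite{BD} proposed that this cannot be improved by much.

\begin{conjecture}[Bandelt and Dress]\label{conj:BD}
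$\qd(n)=\left(\frac23+o(1)\right)\binom n4$.
\end{conjecture}

They proved an upper bound with the constant $\frac{14}{15}$. Alon, Snir and Yuster~\cite{ASY} lowered it to $\frac9{10}$. Alon, Naves and Sudakov~\cite{ANS} reached $0.69$ by means of flag algebras, and settled the case of caterpillars. In 2026 Pachter~\cite{P} proved Conjecture~\ref{conj:BD} by a reduction to caterpillars, obtaining $\qd(n)\le\frac23\binom n4+\frac{13}9n^3$ for $n\ge8$. Gr\"unewald and Huang~\cite{GH} gave another proof through a sum-of-squares identity, which yields the best upper bound we are aware of:
\begin{equation}\label{eq:GH}
\qd(n)\le\frac23\binom n4+\binom n3+\frac16\binom n2=\frac{n^4-4n^2+3n}{36}.
\end{equation}
In the other direction, Chor, Erd\H os and Komornik~\cite{CEK} took $n=2^k$ and compared the tree of prefixes of $\{0,1\}^k$ with the tree of suffixes. They showed that the distance between these trees is exactly
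\begin{equation}\label{eq:CEK}
\frac{n^4}{36}-\frac56n^2\log n+\frac{20}9n^2-\frac34n\log n-\frac94n .
\end{equation}
Here and throughout, logarithms are in base $2$.

Our main result determines the first three terms of $\qd(n)$, with no restriction on $n$.

\begin{theorem}\label{thm:main}
The maximum quartet distance between two phylogenetic trees on $n$ leaves is
\[
\frac23\binom n4+\binom n3-\left(\frac56+o(1)\right)n^2\log n .
\]
\end{theorem}

Since $\frac23\binom n4+\binom n3=\frac{n^4}{36}+O(n^2)$, this follows from two more precise statements. The first improves \eqref{eq:GH}, and shows that the trees of~\cite{CEK} are optimal up to $O(n^2)$.

\begin{theorem}\label{thm:upper}
$\displaystyle\qd(n)\le\frac{n^4}{36}-\frac56n^2\log n+O(n^2)$.
\end{theorem}

The second extends their construction to an arbitrary number of leaves.

\begin{theorem}\label{thm:lower}
$\displaystyle\qd(n)\ge\frac{n^4}{36}-\frac56n^2\log n-O\left(\frac{n^2\log n}{\log\log n}\right)$.
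\end{theorem}

The slack in \eqref{eq:GH} is a mean square discrepancy between the subtrees of $T_1$ and those of $T_2$. Theorem~\ref{thm:upper} is thus an analogue for trees of Roth's theorem on irregularities of distribution~\cite{Roth}, with the optimal constant. We prove it by showing that each pair of vertices, one from each tree, contributes discrepancy at least proportional to the mutual information of their splits, up to terms that telescope. These mutual informations add up to $n\log n$.

The paper is arranged as follows. Section~\ref{sec:prelim} expresses the quartet distance through discrepancies. Section~\ref{sec:local} proves our main tool, an inequality for $2\times2$ matrices. Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Sections~\ref{sec:main} and~\ref{sec:words}, and we close with some open problems.

\section{Preliminaries}\label{sec:prelim}

Let $T_1,T_2$ be phylogenetic trees with the same leaf set $X$, where $|X|=n\ge4$. A tuple $x=(x_1,\dots,x_4)\in X^4$ is \emph{degenerate} if three of its entries are equal. There are $4n^2-3n$ such tuples. For any other $x$, each tree \emph{induces} exactly one of the three pairings of $\{1,2,3,4\}$, namely the one whose two pairs of leaves are separated by an edge. The \emph{score} of $x$ is $1$ if the two trees induce the same pairing, $-\frac12$ if they induce different pairings, and $0$ if $x$ is degenerate. Let $V$ be the sum of all the scores; $V/n^4$ is the quartet covariance of~\cite{GH}. The score is $-\frac12$ for exactly $24\qd(T_1,T_2)$ tuples, so
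\begin{equation}\label{eq:V}
36\qd(T_1,T_2)=n^4-4n^2+3n-V.
\end{equation}

For $A,B\subseteq X$ put
\[
N(A,B)=|A\cap B|,\qquad t(A,B)=\frac{|A||B|}n,\qquad d(A,B)=N(A,B)-t(A,B).
\]
Deleting an internal vertex of a tree splits $X$ into three parts. We call any ordering of these parts a \emph{tripod} of the tree. The next statement is an approximate form of the sum-of-squares representation of Gr\"unewald and Huang. It is also a tree version of the identity $\tau^*=12D+24R$ for the Bergsma--Dassios sign covariance (see~\cite{DHS,P}). We include a short proof of the form that we need.

\begin{proposition}\label{prop:sos}
We have $V=\frac92S+O(n^2)$, where
\[
S=\sum d(A,B)^2\cdot(N+2t)(A',B')\cdot N(A'',B'')
\]
and the sum is over all tripods $(A,A',A'')$ of $T_1$ and $(B,B',B'')$ of $T_2$.
\end{proposition}

\begin{proof}
Let $h_i(x)$ be $\frac23$ if $T_i$ induces $12|34$ on $x$, $-\frac13$ if it induces another pairing, and $0$ if $x$ is degenerate. Regard $N,t,d$ as signed measures on $X\times X$. For any four such measures let
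\[
[\mu_1,\mu_2,\mu_3,\mu_4]=\sum_{x,y\in X^4}h_1(x)h_2(y)\prod_{j=1}^4\mu_j(x_j,y_j).
\]
The average of $h_1(x)h_2(x)$ over the orderings of $x$ is $\frac29$ times its score, so $V=\frac92[N,N,N,N]$. We expand using $N=t+d$. Note that $t$ is uniform, and that the values of $h_i$ on the three cyclic shifts of $(x_2,x_3,x_4)$ add up to zero. Hence the terms with at most one $d$ vanish. For the same reason $\sum_{p,q}h_i(a,p,b,q)=-\frac12\sum_{p,q}h_i(a,b,p,q)$, so $[d,t,d,t]=\frac14[d,d,t,t]$. By the symmetries of the pairing $12|34$,
\[
[N,N,N,N]=3[d,d,t,t]+4[d,d,d,t]+[d,d,d,d]=[d,d,N+2t,N].
\]

Let $g_i(x)$ count the tripods $(A,A',A'')$ of $T_i$ with $x_1,x_2\in A$, $x_3\in A'$ and $x_4\in A''$. It equals $1$ if $x_3\ne x_4$ and $T_i$ induces $12|34$, and $0$ otherwise. Therefore $h_i=g_i+(\mathbf 1_{x_3=x_4}-\frac13)+e_i$, where $e_i$ is bounded and supported on the degenerate tuples. The middle term does not depend on $x_1$ and $d$ has zero marginals, so this term contributes nothing. The terms involving $e_1$ or $e_2$ contribute $O(n^2)$, because the marginals of $|d|$, $N$ and $t$ are at most $2$ at each point. What remains is $S$.
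\end{proof}

In a rooted binary tree with leaf set $X$, we identify each vertex with the set of leaves below it. Internal vertices are called \emph{nodes}, and $v_1,v_2$ are the children of the node $v$. For a function $F$ on subsets of $X$ put $\Delta F(v)=F(v)-F(v_1)-F(v_2)$. Summing over all nodes gives
\begin{equation}\label{eq:tel}
\sum_v\Delta F(v)=F(X)-\sum_{x\in X}F(\{x\}).
\end{equation}
In particular, if $\Ent(K,L)=(K+L)\log(K+L)-K\log K-L\log L$, then
\begin{equation}\label{eq:sums}
\sum_v|v_1||v_2|=\binom n2\qquad\text{and}\qquad\sum_v\Ent(|v_1|,|v_2|)=n\log n.
\end{equation}

\section{A local inequality}\label{sec:local}

Two nodes, one from each tree, give a $2\times2$ table of intersection sizes and a table of their expected values. In this section we study one such pair of tables. We state the inequality in the first subsection, collect some estimates in the second, and give the proof in the third.

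\subsection{The model}

Let $N=(N_{ij})$ be a $2\times2$ matrix of nonnegative integers, and let $t=(t_{ij})$ be a nonnegative real matrix with $\det t=0$. Put $d=N-t$ and $i'=3-i$. The \emph{cost} of $(N,t)$ is
\[
c=\sum_{i,j}(N_{i'j'}+2t_{i'j'})\,d_{ij}^2 .
\]
By the $j$-th column of $(N,t)$ we mean the vector $(N_{1j},N_{2j};t_{1j},t_{2j})$. For a function $F$ of such vectors, let $\partial F$ be its value on the sum of the two columns minus its values on the two columns. Define $\partial'F$ in the same way using rows. Let $r_i$, $s_j$ and $m$ be the row sums, the column sums and the total sum of $N$, and if $m>0$ put $e_{ij}=r_is_j/m$. The \emph{mutual information} of $N$ is
\[
I=\partial\Ent=\partial'\Ent=\sum_{N_{ij}>0}N_{ij}\log\frac{N_{ij}}{e_{ij}}\ \ge\ 0 .
\]

The cost alone may be smaller than $\frac53I$, so we add a potential, as in the Bellman function method. Let $H_K=1+\frac12+\dots+\frac1K$, with $H_0=0$, and let $\lambda(K,L)=\min\{\frac12,\frac L{K+L}\}$. Define $J$ by the symmetry $J(K,L;x,y)=J(L,K;y,x)$ and
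\begin{align*}
J(0,0;x,y)&=\tfrac13xy(x+y),\\
J(1,0;x,y)&=\tfrac13xy(x+y)+y\left(1-x+\tfrac12y\right),\\
J(K,0;x,y)&=\tfrac12y^2-\left(H_K-\tfrac54\right)y&&(K\ge2),\\
J(K,L;x,y)&=\lambda(K,L)(x-K)+\lambda(L,K)(y-L)&&(K,L\ge1).
\end{align*}

\begin{proposition}\label{prop:local}
For all $(N,t)$ as above, $c\ge\frac53I+\partial J+\partial'J$.
\end{proposition}

\subsection{Some estimates}

For $x,y\ge0$ we have
\begin{equation}\label{eq:J1}
J(1,0;x,y)\ge\tfrac12y^2+y\left(1-x+\tfrac13x^2\right)\ge\tfrac12y^2+y\max\left\{\tfrac14,\tfrac{2-x}3\right\},
\end{equation}
and therefore
\begin{equation}\label{eq:JK}
J(K,0;x,y)\ge\tfrac12y^2-\left(H_K-\tfrac54\right)y\qquad\text{for all }K\ge1.
\end{equation}

Suppose that $N$ has no zero row or column, and let $D=|\det N|/m$. Then $N_{ij}=e_{ij}+D$ on one diagonal, which we call \emph{heavy}, and $N_{ij}=e_{ij}-D$ on the other, which we call \emph{light}. Consider a diagonal on which $N$ has entries $K,L$, the matrix $t$ has entries $x,y$, and $e$ has entries $x_0,y_0$. Put $\alpha=x_0-x$, $\beta=y_0-y$ and
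\[
R_\pm=(L+2y)\alpha^2+(K+2x)\beta^2\mp2D\alpha\beta,
\]
with the upper sign for the heavy diagonal and the lower sign for the light one.

\begin{proposition}\label{prop:diag}
With this notation the following hold.
\begin{enumerate}[(i)]
\item $c=3mD^2+R_++R_-$.
\item On the light diagonal, $R_-\ge L\alpha^2+K\beta^2$.
\item On the heavy diagonal, for all $\ell,\ell'\ge0$,
\[
R_++\ell(K-x)+\ell'(L-y)\ge D(\ell+\ell')-\max\left\{\frac{\ell^2}{4L},\ \frac{\ell'^2}{4K},\ \frac{\ell^2}{12y_0}+\frac{\ell'^2}{12x_0}\right\}.
\]
The right-hand side is nonnegative if $\ell\le4Dy_0$ and $\ell'\le4Dx_0$. In particular $R_+\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Substituting $K-x=\alpha\pm D$ and $L-y=\beta\pm D$ gives
\[
(L+2y)(K-x)^2+(K+2x)(L-y)^2=R_\pm\pm6D(KL-xy)-3(K+L)D^2\pm2D^3.
\]
Add this over the two diagonals. The products $xy$ are equal, and the products $KL$ differ by $mD$.

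(ii) We need $y\alpha^2+x\beta^2+D\alpha\beta\ge0$, and by symmetry we may assume $\alpha>0>\beta$. Since $x_0,y_0\ge D$, we have $y\ge D+|\beta|$ and $x\ge D-\alpha$. If $\alpha\ge D$, then $y\alpha^2\ge D\alpha|\beta|$. Otherwise the expression is at least $D\alpha^2+(D-\alpha)(\beta^2-\alpha|\beta|)\ge\frac34D\alpha^2$.

(iii) We have $R_+=(y_0+2y)\alpha^2+(x_0+2x)\beta^2+D(\alpha-\beta)^2\ge0$, and we must bound $R_++\ell\alpha+\ell'\beta$ from below. If $\alpha,\beta\ge0$ it is nonnegative. If $\alpha,\beta\le0$, then $R_+\ge3y_0\alpha^2+3x_0\beta^2$. If $\alpha<0<\beta$, then $R_+\ge L\alpha^2$, and if $\beta<0<\alpha$, then $R_+\ge K\beta^2$. Completing the squares gives the three terms in the maximum. For the last claim use $K\ge x_0$ and $L\ge y_0$.
\end{proof}

We record three more facts. First, let $N=\mat MKL0$ with $M\ge0$ and $K,L\ge1$. Then $D=KL/m$, and $I$ is a mixed second difference of the function $s\log s$. Hence
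\begin{equation}\label{eq:rho}
\rho(M,K,L):=\frac{\frac53I}{mD^2}=\frac5{3\ln2}\cdot\frac{M+K+L}{KL}\int_0^1\!\!\int_0^1\frac{d\sigma\,d\tau}{M+K\sigma+L\tau},
\end{equation}
which shows that $\rho$ is nonincreasing in each variable. Direct evaluation gives
\begin{equation}\label{eq:values}
\rho(1,2,1)=10-5\log3<2.08,\quad\rho(0,3,1)=\tfrac{20}{27}(8-3\log3)<2.41,\quad\rho(0,2,2)=\tfrac53 .
\end{equation}

Second, for $K,L\ge1$ the positive number $\Gamma=H_K+H_L-\frac32$ satisfies
\begin{equation}\label{eq:Gamma}
\Gamma\le\tfrac12KL\qquad\text{and}\qquad\Gamma^2\le\tfrac45KL .
\end{equation}
Indeed, splitting $H_{KL}-H_K$ into blocks of $K$ terms gives $\Gamma\le H_{KL}-\frac12$. Clearly $H_j-\frac12\le\frac j2$. Moreover, when $j-1$ is replaced by $j\ge2$, the square of this quantity increases by $(2H_j-1-\frac1j)/j\le\frac45$. (Check $j=2,3$; after that the numerator grows by less than $\frac45$ at each step.)

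Third, for $M,\gamma>0$,
\begin{equation}\label{eq:min}
\min_{x\in\mathbb R}\left\{M(x-p)^2+\gamma x^2-bx\right\}=\frac{M(\gamma p^2-bp)-b^2/4}{M+\gamma}.
\end{equation}

\subsection{Proof of the local inequality}

Put $Z=c-\partial J-\partial'J$. We must show that $Z\ge\frac53I$. We are free to permute the rows, to permute the columns, and to transpose. Write $t=\mat zy{y'}x$, so that $xz=yy'$. We distinguish cases according to the zeros of $N$.

\case{Case 1: $N=\mat M000$.} Here $I=0$ and
\[
c=x\left[2(M-z)^2+(M+2z)x+2z(y+y')\right].
\]
For $M=0$, both $c$ and $\partial J+\partial'J$ equal $2xz(x+y+y'+z)$. For $M=1$, both exceed this by $2x-4xz+x^2$. For $M\ge2$,
\[
\partial J+\partial'J\le x\left[x+y+y'-\tfrac13(y^2+y'^2)\right]\le x\left[x+\min\{y+y',\tfrac32\}\right].
\]
This is at most $c$, since either $z\ge\frac12$ or $2(M-z)^2\ge\frac32$.

\case{Case 2: $N=\mat K0L0$ with $K,L\ge1$.} Again $I=0$. We have $\partial J\le(Ly+Kx)/m$, while by \eqref{eq:JK},
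\[
\partial'J\le xy-(H_m-H_K)y-(H_m-H_L)x\le xy-(Ly+Kx)/m .
\]
It remains to note that $c\ge Kx^2+Ly^2\ge xy$.

\case{Case 3: $N$ has no zero entry.} Now $J$ is linear in $d$, so $Z=c+\sum\ell_{ij}d_{ij}$. Since $|N_{i'j}/s_j-r_{i'}/m|=D/s_j$, and similarly for rows, we get $|\ell_{ij}|\le D(1/r_i+1/s_j)$. If $D=0$, then $I=0$ and $Z=c\ge0$. Otherwise $m\ge5$, so some row sum and some column sum are at least $3$, and $\sum\ell_{ij}^2\le\frac{17}6D^2$. We have $c\ge\sum d_{ij}^2$ and, by Proposition~\ref{prop:diag}, $c\ge3mD^2\ge15D^2$. The Cauchy--Schwarz inequality now gives
\[
Z\ge\left(1-\sqrt{17/90}\right)c\ge1.69\,mD^2 .
\]
On the other hand, $\ln s\le s-1$ and $r_1r_2,\,s_1s_2\ge2(m-2)\ge\frac65m$ give
\[
\frac53I\le\frac5{3\ln2}\sum_{i,j}\frac{D^2}{e_{ij}}=\frac5{3\ln2}\cdot\frac{m^3D^2}{r_1r_2s_1s_2}\le\frac{125}{108\ln2}\,mD^2\le1.67\,mD^2 .
\]

\case{Case 4: $N=\mat MKL0$ with $M,K,L\ge1$.} The heavy diagonal is the one containing $K$ and $L$. Put $u=K-y$, $u'=L-y'$ and $w=M-z$. Then
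\[
Z=3mD^2+(R_++\ell u+\ell'u')+(R_--\delta w)+J(K,0;y,x)+J(L,0;y',x)-\ell''x,
\]
where $\ell''=\lambda(L,M+K)+\lambda(K,M+L)\le1$,
\begin{align*}
\ell&=\lambda(M+K,L)+\lambda(K,M+L)-\lambda(K,M)&&\in\left[0,\tfrac{2L}m\right],\\
\delta&=\lambda(M,L)-\lambda(M+K,L)+\lambda(M,K)-\lambda(M+L,K)&&\in\left[0,\tfrac{2D}{M+1}\right],
\end{align*}
and $\ell'$ is obtained from $\ell$ by exchanging $K$ and $L$. On the light diagonal $\alpha=w+D$ and $\beta=D-x$, so
\begin{equation}\label{eq:light}
R_--2D^2w=(M+2z)(D-x)^2+2xw(w+D)+2D^3 .
\end{equation}

\emph{Suppose that $KL\ge2$.} Then $D(M+1)\ge1$, so $\delta\le2D^2$. Hence $R_--\delta w\ge M(D-x)^2$, by \eqref{eq:light} if $w\ge0$ and by Proposition~\ref{prop:diag}(ii) if $w\le0$. Also $\ell\le4DL(M+L)/m=4De_{21}$, and likewise $\ell'\le4De_{12}$, so $R_++\ell u+\ell'u'\ge0$. Using \eqref{eq:JK}, \eqref{eq:min}, \eqref{eq:Gamma} and $KL=mD$, we obtain
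\[
Z\ge3mD^2+M(D-x)^2+x^2-\Gamma x\ge3mD^2-\Gamma D-\frac{\Gamma^2}{4(M+1)}\ge\frac94mD^2 .
\]
This suffices, since $\rho(M,K,L)<2.08$ by \eqref{eq:values}.

\emph{Suppose that $K=L=1$.} Then $D=\frac1{M+2}\le\frac13$ and $mD^2=D$. Also $\ell=\ell'=D$ and $\delta=\frac{2D}{M+1}\in[2D^2,3D^2]$. By \eqref{eq:J1},
\[
Z\ge3D+\left[R_++\left(D+\tfrac x3\right)(u+u')\right]+\left[R_--\delta w\right]+x^2-\tfrac x3 .
\]
We have $e_{12}=e_{21}=1-D\ge\frac23$. By Proposition~\ref{prop:diag}(iii), the first bracket is therefore at least
\[
2D\left(D+\tfrac x3\right)-\tfrac14\left(D+\tfrac x3\right)^2=\tfrac74D^2+\tfrac12Dx-\tfrac1{36}x^2 .
\]
For the second bracket we use \eqref{eq:light}. If $w\le0$, it is at least $M(D-x)^2-\frac12D^2x+2D^3$. If $0\le w\le M$, it is at least
\[
M(D-x)^2+w(2Dx-D^2)+2D^3\ge M\min\{(D-x)^2,x^2\}+2D^3 .
\]
Since $\frac13-\frac D2+\frac{D^2}2\le\frac{1-D}3$, it follows that for some $p\in\{0,D\}$,
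\[
Z\ge3D+\tfrac74D^2+2D^3+M(x-p)^2+\tfrac23x^2-\tfrac{1-D}3x .
\]
Apply \eqref{eq:min} with $\gamma=\frac23$ and $b=\frac{1-D}3$. Here $\gamma p^2-bp$ is either $0$ or $D^2-\frac D3\le0$. Also $\frac{b^2}{4(M+\gamma)}\le\frac D{36}$, because $(M+1)^2\le(M+2)(M+\frac23)$. Thus
\[
\frac ZD\ge\frac{95}{36}+\frac{11}4D+2D^2\ge\frac{29}{12}+\frac{49}{12}D .
\]
By \eqref{eq:rho}, $\frac53I/D=\frac5{3\ln2}\int_0^1\!\int_0^1(1-D\sigma-D\tau)^{-1}d\sigma\,d\tau$. This is a convex function of $D\in[0,\frac13]$, so it is enough to compare the two sides at the endpoints. There we have $\frac5{3\ln2}<2.405<\frac{29}{12}$ and $15\log3-20<3.775<\frac{34}9$.

\case{Case 5: $N=\mat K00L$ with $K\ge L\ge1$.} Here $D=KL/m$, $e_{11}=K^2/m$, $e_{22}=L^2/m$ and
\begin{gather*}
Z=c+\tfrac{2L}m(K-z)+(L-x)+g(y)+g(y'),\\
\text{where}\quad g(y)=J(K,0;z,y)+J(L,0;x,y)-\left(\tfrac Lm+\tfrac12\right)y .
\end{gather*}

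\emph{Suppose that $KL\ge3$}, so that $D\ge\frac34$. By Proposition~\ref{prop:diag}, the first three terms of $Z$ add up to at least $3mD^2$. By \eqref{eq:JK}, $g(y)\ge y^2-\Gamma y\ge-\Gamma^2/4$. Hence \eqref{eq:Gamma} gives $Z\ge3mD^2-\frac25mD\ge2.46\,mD^2$, which suffices by \eqref{eq:values}.

\emph{Suppose that $(K,L)=(2,1)$.} By \eqref{eq:J1}, $g(y)\ge y^2-qy$, where $q=\frac1{12}+x-\frac13x^2\le\min\{\frac56,\,x+\frac1{12}\}$. So $g(y)\ge-\frac5{24}(x+\frac1{12})$, and Proposition~\ref{prop:diag} gives
\[
Z\ge4-\tfrac{65}{144}+R_++\tfrac23(2-z)+\tfrac{17}{12}(1-x)\ge4-\tfrac{65}{144}+\tfrac{25}{18}-\tfrac{289}{1152}>4.68,
\]
whereas $\frac53I=\frac53(3\log3-2)<4.6$.

\emph{Suppose that $K=L=1$}, so that $I=2$. Write $t=\frac T4\binom{1+\xi}{1-\xi}(1+\eta,\ 1-\eta)$ with $T\ge0$ and $|\xi|,|\eta|\le1$. Substitution gives
\begin{align*}
Z-\tfrac{10}3&=\tfrac16(T-2)^2(T+1)+\tfrac1{12}(\xi^2+\eta^2)T^2(9-T)-T\xi\eta\\
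&\ge\tfrac16(T-2)^2(T+1)+(\xi^2+\eta^2)\left(\tfrac1{12}T^2(9-T)-\tfrac12T\right).
\end{align*}
The last expression is linear in $\xi^2+\eta^2\in[0,2]$. It is nonnegative at $0$, and it equals $T^2-T+\frac23>0$ at $2$. This completes the proof of Proposition~\ref{prop:local}.\qed

\section{Main result}\label{sec:main}

In this section we prove Theorem~\ref{thm:upper}. By \eqref{eq:V} and Proposition~\ref{prop:sos}, it suffices to show that
\begin{equation}\label{eq:goal}
\frac S{4n}\ge\frac53n\log n-O(n).
\end{equation}

In each tree choose an internal vertex whose three branches have at most $n/2$ leaves each. Subdivide the edge leading to the largest branch, and make the new vertex the root. Both children of the root have size between $n/3$ and $2n/3$, and all lower vertices have size at most $n/2$.

Unless stated otherwise, $v$ and $w$ range over the non-root nodes of $T_1$ and $T_2$, and $A$ and $B$ range over their children. We write $a=|v|/n$ and $b=|w|/n$. The sibling of $A$ is $A'$, and $A''=X\setminus(A\cup A')$; the same notation is used for $B$. Summing over the children $A$ of $v$ and $B$ of $w$, define
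\begin{align*}
c(v,w)&=\sum d(A,B)^2(N+2t)(A',B'),&r(v,w)&=\sum d(A,B)^2\,t(A',B'),\\
f(v,w)&=\sum d(A,B)^2\,\frac{|A'|}nN(A,B'),&f'(v,w)&=\sum d(A,B)^2\,\frac{|B'|}nN(A',B).
\end{align*}
An omitted argument is summed over, so that $c(v)=\sum_wc(v,w)$. Note that $c(v,w)$ is the cost of the matrices $(N(v_i,w_j))$ and $(t(v_i,w_j))$, and that $r\le c/2$. Each statement below has a counterpart with the two trees exchanged.

\begin{proposition}\label{prop:row}
For every $v$ we have $f(v)\le a\,r(v)$ and $r(v)\ge\frac13|v|-\frac2n|v_1||v_2|$.
\end{proposition}

\begin{proof}
Fix a child $A$ of $v$ and let $y=|A|/n\le\frac12$. Apply \eqref{eq:tel} in $T_2$ to $F(B)=d(A,B)^3$. The term of the root vanishes because $d(A,X)=0$, and we get
\[
\sum_Bd(A,B)^2\,t(A,B')=\sum_Bd(A,B)^2N(A,B')+\tfrac13|A|(1-y)(1-2y).
\]
Both terms on the right are nonnegative. For the first claim, drop the second term, multiply by $|A'|/n$, and use $\frac{|A'|}nt(A,B')\le a\,t(A',B')$. For the second claim, drop the first term, multiply by $|A'|/|A|$, and use $(1-y)(1-2y)\ge1-3y$. In both cases, finish by summing over $A$.
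\end{proof}

Far from the roots, $S/4n$ is essentially the sum of the costs. The next statement makes this precise, and keeps a reserve that will absorb the error terms. Let
\[
\varphi(a)=\max\{0,1-507a\}\qquad\text{and}\qquad W=\sum_{v,w}(a+b)\,c(v,w).
\]

\begin{proposition}\label{prop:cutoff}
$\displaystyle\frac S{4n}\ge\sum_{v,w}\varphi(a)\varphi(b)\,c(v,w)+\frac W{252}$.
\end{proposition}

\begin{proof}
Keep only the terms of $S$ in which each tripod begins with a child of its node. This gives $S/4n\ge\sum s(v,w)$, where $s(v,w)=\frac1{4n}\sum d(A,B)^2C(A,B)$ and
\begin{align*}
C(A,B)={}&(N+2t)(A',B')N(A'',B'')+(N+2t)(A'',B'')N(A',B')\\
&+(N+2t)(A',B'')N(A'',B')+(N+2t)(A'',B')N(A',B'').
\end{align*}

We bound $C$ in two ways. Both $N(A'',B'')$ and $t(A'',B'')$ are at least $n(1-a-b)$, so the first line is at least $n(1-a-b)(4N+2t)(A',B')$. With $\theta=N(v,B')/|B'|$ and $\theta'=N(A',w)/|A'|$, the second line equals
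\[
2|A'||B'|\bigl[(1-\theta)(1-\theta')+(1-b)(1-\theta)+(1-a)(1-\theta')\bigr],
\]
which is at least $2|A'||B'|(3-a-b-2\theta-2\theta')$. Thus
\[
\frac{C(A,B)}{4n}\ge(1-a-b)(N+2t)(A',B')-\frac{|A'|}nN(v,B')-\frac{|B'|}nN(A',w).
\]
Splitting $v=A\cup A'$ and $w=B\cup B'$, we conclude that
\begin{equation}\label{eq:first}
s(v,w)\ge(1-2a-2b)\,c(v,w)-f(v,w)-f'(v,w).
\end{equation}

Next, $|A''|,|B''|\ge n/3$ gives $C(A,B)\ge\frac29nN(A',B')+\frac23|A'|N(A'',B')$. Therefore
\[
\frac{18\,C(A,B)}{4n}\ge N(A',B')+\frac{|A'|}nN(A'',B')\ge t(A',B')-\frac{|A'|}nN(A,B').
\]
The first inequality shows that $18s(v)\ge c(v)-2r(v)$. The second, with Proposition~\ref{prop:row}, shows that $18s(v)\ge r(v)-f(v)\ge r(v)/3$. Hence
\begin{equation}\label{eq:second}
c(v)\le126\,s(v).
\end{equation}

Let $\psi(a)=\min\{1,504a\}$ and $\omega=(1-\psi(a))(1-\psi(b))$. If $\omega>0$, then $1-2a-2b\ge(1-3a)(1-3b)$, so in all cases $\omega(1-2a-2b)\ge\varphi(a)\varphi(b)$. By \eqref{eq:first} and Proposition~\ref{prop:row},
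\[
\sum_{v,w}\omega\,s(v,w)\ge\sum_{v,w}\varphi(a)\varphi(b)\,c(v,w)-\sum_{v:\,\psi(a)<1}\frac a2\,c(v)-\sum_{w:\,\psi(b)<1}\frac b2\,c(w).
\]
Since $1-\omega\ge\frac12(\psi(a)+\psi(b))$, inequality \eqref{eq:second} gives
\[
\sum_{v,w}(1-\omega)\,s(v,w)\ge\sum_v\frac{\psi(a)}{252}\,c(v)+\sum_w\frac{\psi(b)}{252}\,c(w).
\]
When these are added, the coefficient of $c(v)$ is $\frac32a$ or $\frac1{252}$, and so is at least $\frac a{252}$. The same holds for $c(w)$.
\end{proof}

For $B\subseteq X$ write $J(v,B)=J\bigl(N(v_1,B),N(v_2,B);t(v_1,B),t(v_2,B)\bigr)$, and let $J^-=\max\{0,-J\}$.

\begin{proposition}\label{prop:Jminus}
For every $B\subseteq X$ and $\eps>0$,
\[
\sum_vJ^-(v,B)\le\eps\sum_Ad(A,B)^2N(A',B)+O_\eps(|B|).
\]
\end{proposition}

\begin{proof}
Write $N_i,t_i,d_i$ for the values at $(v_i,B)$, and let $F(A)=d(A,B)H_{N(A,B)}$. Then
\[
\Delta F(v)=\sum_{i=1}^2d_i\,(H_{N_1+N_2}-H_{N_i}).
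\]
If $N_2=0$, then $\Delta F(v)=-t_2H_{N_1}$, so $J^-(v,B)\le-\Delta F(v)$ by \eqref{eq:JK} and $J(0,0;x,y)\ge0$. The same holds if $N_1=0$. There are at most $|B|$ nodes with $N_1,N_2\ge1$. For these, $J^-(v,B)\le|d_1|+|d_2|$ and $H_{N_1+N_2}-H_{N_i}\le H_{N_{i'}}\le2\sqrt{N_{i'}}$, so
\[
J^-(v,B)+\Delta F(v)\le3\sum_i\sqrt{N_{i'}}\,|d_i|\le\eps\sum_iN_{i'}d_i^2+O_\eps(1).
\]
Finally, \eqref{eq:tel} gives $-\sum_v\Delta F(v)=\sum_xF(\{x\})+\Delta F(X)$, where the last term belongs to the root. The first term is at most $|B|$. So is the second, because $d_i\le N_i$ and $N_i(H_{N_1+N_2}-H_{N_i})\le N_{i'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\eps>0$ be a small constant. By Propositions~\ref{prop:local} and~\ref{prop:cutoff},
\begin{equation}\label{eq:assemble}
\frac S{4n}\ge\sum_{v,w}\varphi(a)\varphi(b)\left(\tfrac53I+\partial J+\partial'J\right)(v,w)+\frac W{252}.
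\end{equation}

We first treat $I$. As $\varphi(1)=0$, we may include the roots in this sum. By \eqref{eq:tel}, the sum of $I(v,w)$ over all nodes $w$ is $\Ent(|v_1|,|v_2|)$. Since $I\ge0$ and $\varphi(a)\varphi(b)\ge1-507(a+b)$, we deduce from \eqref{eq:sums} that
\[
\sum_{v,w}\varphi(a)\varphi(b)I(v,w)\ge n\log n-507\sum_va\Ent(|v_1|,|v_2|)-507\sum_wb\Ent(|w_1|,|w_2|)-O(n),
\]
where $O(n)$ accounts for the roots. The binary entropy of $p$ is at most $\eps+O_\eps(p(1-p))$. So by Proposition~\ref{prop:row},
\[
a\Ent(|v_1|,|v_2|)\le\eps a|v|+O_\eps\!\left(\frac{|v_1||v_2|}n\right)\le\frac32\eps a\,c(v)+O_\eps\!\left(\frac{|v_1||v_2|}n\right).
\]
Using \eqref{eq:sums} again, we get $\sum\varphi(a)\varphi(b)I(v,w)\ge n\log n-O(\eps W)-O_\eps(n)$.

Next, $\partial J(v,w)=J(v,w)-J(v,w_1)-J(v,w_2)$. Collect terms in $\sum_w\varphi(b)\,\partial J(v,w)$. The children of the root get coefficient zero. If $B$ is a lower node, the coefficient of $J(v,B)$ lies in $[0,507|B'|/n]$. If $B$ is a leaf, it lies in $[-1,0]$. Now $0\le J(v,\{x\})\le2|v_{i'}|/n$ for $x\in v_i$, and $0\le J(v,\{x\})\le|v_1||v_2|/n^2$ for $x\notin v$. So $\sum_{v,x}J(v,\{x\})=O(n)$ by \eqref{eq:sums}. Proposition~\ref{prop:Jminus} now gives
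\begin{align*}
\sum_{v,w}\varphi(a)\varphi(b)\,\partial J(v,w)&\ge-507\sum_B\frac{|B'|}n\sum_vJ^-(v,B)-O(n)\\
&\ge-507\eps\sum_wf'(w)-O_\eps(n).
\end{align*}
By Proposition~\ref{prop:row}, $\sum_wf'(w)\le W$. The same estimate holds for $\partial'J$. Substituting into \eqref{eq:assemble}, we obtain
\[
\frac S{4n}\ge\frac53n\log n+\left(\frac1{252}-O(\eps)\right)W-O_\eps(n),
\]
and \eqref{eq:goal} follows once $\eps$ is small enough.
\end{proof}

\section{On prefix and suffix trees}\label{sec:words}

In this section we prove Theorem~\ref{thm:lower}. As in~\cite{CEK}, the leaves are words, read from the left in one tree and from the right in the other. To reach an arbitrary $n$, we allow a few ternary letters and add a few blocks of words whose middle part is blanked out.

Fix $m_1,\dots,m_k\in\{2,3\}$ and let $n_0=\prod m_i$. An \emph{ordinary word} is an element of $\prod_i\{1,\dots,m_i\}$. The \emph{weight} of a set $E$ of positions is $\|E\|=\sum_{i\in E}\log m_i$. Fix also a position $h$ and intervals $I_1,\dots,I_s\subseteq[1,k]$ containing $h$. For each $j$ take a new letter $*_j$. The words of \emph{type $j$} are obtained from ordinary words by writing $*_j$ in every position of $I_j$, and we say that they are \emph{starred} in these positions. Ordinary words have type $0$. Let $X$ consist of the words of all types, so that
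\[
|X|=n_0+\sum_{j=1}^sn_02^{-\|I_j\|}.
\]

Fix a rooted binary tree whose leaves are the letters. Form the tree of prefixes of $X$, resolve every branching according to this fixed tree, and suppress the vertices of degree two. This is $T_1$. The tree $T_2$ is obtained in the same way from suffixes. We use one property of $T_1$: if no three of four words agree on $[1,z]$, then the induced pairing depends only on their restrictions to $[1,z]$, and two words that agree there are paired. The tree $T_2$ has the same property for $[z,k]$.

We choose the intervals by adapting the greedy algorithm of Dimitrov, Jullien and Miller~\cite{DJM}, which writes $n$ as a sum of $O(\log n/\log\log n)$ numbers of the form $2^a3^b$.

\begin{proposition}\label{prop:greedy}
There is a constant $\gamma>0$ such that for every large $n$ these data can be chosen with $|X|=n$, $k=(1-o(1))\log n$, and the following properties.
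\begin{enumerate}[(i)]
\item Only $O(k^{3/4})$ of the $m_i$ equal $3$, and $s=O(k/\log k)$.
\item $\|I_j\|\ge\gamma\log k$ for all $j$, and each real interval of length one contains $\|I_j\|$ for $O(1)$ indices $j$.
\item Both $I_j\cap[1,h]$ and $I_j\cap[h+1,k]$ have weight at least $\|I_j\|/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the theory of linear forms in logarithms~\cite[Theorem 3.1]{Baker}, there is an integer $C\ge2$ with $|q\log3-p|\ge q^{-C}$ for all integers $p$ and $q\ge2$. Given an integer $R\ge2$, Dirichlet's theorem then provides $1\le q\le R$ such that the distance from $q\log3$ to the integers lies in $[R^{-C},R^{-1}]$. So any $R^{C+1}+1$ consecutive multiples of $\log3$ meet every closed arc of length $1/R$ in $\mathbb R/\mathbb Z$. Put $\kappa=\log n$, $Q=\lfloor\kappa^{1/4}\rfloor$ and $\eta=\kappa^{-\gamma}$. If $\gamma$ is small enough, any $Q$ consecutive multiples of $\log3$ meet every closed arc of length $\eta$.

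Let $h=\lfloor\kappa/2\rfloor$. Set $m_i=3$ when $i\le h$ is divisible by $Q$, and also in the last $j_0$ positions. Set $m_i=2$ elsewhere. By the previous paragraph we can choose $0\le j_0<Q$ and $k$ so that $0\le\kappa-\log n_0\le\eta$. Both $[1,h]$ and $[h+1,k]$ have weight $\kappa/2+O(\kappa^{3/4})$.

For every $\ell\in[\gamma\log\kappa,\log n_0]$ there is an interval $I$ satisfying (iii) with $\ell\le\|I\|\le\ell+\log3$. Indeed, start from $\{h,h+1\}$ and add one position at a time, on the lighter side whenever possible. If $\kappa^{4/5}\le\ell\le\kappa-\kappa^{4/5}$, we can even achieve $\ell\le\|I\|\le\ell+\eta$. To do so, take the largest $u$ with $\|[u,h]\|\ge\ell/2$. The intervals $[u-iQ,h]$ with $0\le i<Q$ have weight $\ell/2+O(Q^2)$, and modulo $1$ these weights are $Q$ consecutive multiples of $\log3$. One of them lies in $[\ell,\ell+\eta]$ modulo $1$, and we extend that interval to the right by the appropriate number of binary positions. The restriction on $\ell$ leaves room for this and ensures (iii).

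Start with the remainder $R=n-n_0\le\eta n_0$. While $R\ge1$, take such an interval $I$ for $\ell=\log(n_0/R)$, add it to the list, and subtract the integer $n_02^{-\|I\|}\in[R/3,R]$ from $R$. Each step multiplies $R$ by at most $\frac23$, which gives (ii). When $\kappa^{4/5}\le\ell\le\kappa-\kappa^{4/5}$, the step multiplies $R$ by at most $1-2^{-\eta}\le\eta$. So we reach $R=0$ after $O(\kappa^{4/5}+\kappa/\log\kappa)$ steps.
\end{proof}

Since $n_0\le n$ and $k\le\log n$, the following statement together with \eqref{eq:V} implies Theorem~\ref{thm:lower}.

\begin{proposition}
For these trees, $V\le n_0^2\bigl(30k+O(k/\log k)\bigr)$.
\end{proposition}

\begin{proof}
Consider a nondegenerate tuple of four words. Let $\sigma$ be the least position such that no three of them agree on $[1,\sigma]$. Let $\tau$ be the greatest position such that no three agree on $[\tau,k]$. A word \emph{straddles} $z$ if it is starred in both $z$ and $z+1$. Call the tuple \emph{rigid} if every $z$ with $\sigma\le z<\tau$ is straddled by at least two of its words.

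The other tuples cancel, by an exchange of tails in the spirit of Gessel and Viennot~\cite{GV}. Take the least $z\in[\sigma,\tau-1]$ straddled by at most one word, and the first three words that do not straddle it. Permute their restrictions to $[z+1,k]$ cyclically. The new words lie in $X$: as every $I_j$ contains $h$, the stars of these three words all lie after $z$ if $z<h$, and all lie in $[1,z]$ if $z\ge h$. This operation preserves $\sigma$, $\tau$, $z$ and the three chosen indices. It fixes the pairing induced by $T_1$, and permutes the three possible pairings of $T_2$ cyclically. So the scores in each orbit add up to zero, and $V$ is the total score of the rigid tuples.

In each count below, some triple of words agrees on $[1,\sigma-1]$, and some triple agrees on $[\tau+1,k]$. If $\tau<\sigma$ these triples are different, since the tuple is nondegenerate. All four words then agree in the positions strictly between $\tau$ and $\sigma$.

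\case{Four ordinary words.} Here rigidity means $\tau\le\sigma$. Let $P=\prod_{i<\tau}m_i$ and $P'=\prod_{i>\sigma}m_i$. For given $\tau<\sigma$ there are $12$ choices of the two triples, and the letters in position $\tau$, as well as those in position $\sigma$, are not all equal. The number of tuples is therefore at most
\[
12P^2P'^2\,m_\tau(m_\tau-1)\,m_\sigma(m_\sigma-1)\prod_{\tau<i<\sigma}m_i
=12n_0^2\Bigl(1-\frac1{m_\tau}\Bigr)\Bigl(1-\frac1{m_\sigma}\Bigr)\prod_{\tau<i<\sigma}\frac1{m_i}.
\]
The sum over $\sigma$ telescopes. It is at most $6n_0^2$ if $m_\tau=2$, and at most $8n_0^2$ if $m_\tau=3$.

Now let $\sigma=\tau=i$. There are at most $4P^2$ choices for the four prefixes and $4P'^2$ for the four suffixes, so a ternary position contributes $O(n_0^2)$. Suppose that $m_i=2$. The letters in position $i$ cannot all be equal. If exactly one word has a different letter there, then exactly one of the other three words has a different prefix on $[1,i-1]$, and $T_1$ pairs these two words. The three choices are equally frequent and do not affect $T_2$, so their scores cancel. There remain six ways to split the letters two against two, and they contribute at most $6\cdot16P^2P'^2=24n_0^2$. Altogether, the ordinary words contribute at most $n_0^2(30k+O(k^{3/4}))$.

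\medskip

It remains to bound the number of rigid tuples containing a starred word. Fix $\sigma$, $\tau$, the two triples and the types of the four words. Let $U$ be the union of their starred intervals, which is an interval. Let $\ell_1\ge\ell_2\ge\ell_3\ge\ell_4$ be the weights of these intervals, with weight $0$ for an ordinary word. If $i<\sigma$ or $i>\tau$, then three words agree in position $i$. There are then at most $m_i^2$ choices for the four letters in this position, and at most $m_i$ if $i\in U$.

\case{A starred word, and $\tau\le\sigma$.} Position $\sigma$ allows at most $81$ choices, and each position $i$ with $\tau<i<\sigma$ allows at most $m_i$. So the number of tuples is $O(n_0^22^{-\max\{\ell_1,\,\sigma-\tau\}})$. Summing over all the fixed data and using Proposition~\ref{prop:greedy}(ii), we get
\[
O\Bigl(n_0^2k\sum_j\|I_j\|^3\,2^{-\|I_j\|/2}\Bigr)=O(n_0^2k^{1-\gamma/3}).
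\]

\case{A starred word, and $\sigma<\tau$.} By rigidity, at least two words are starred in each position $i\in[\sigma,\tau]$. Such a position allows at most $m_i^2$ choices, and at most $m_i$ if three words are starred there. So the number of tuples is at most $n_0^22^{-\|E\|}$, where $E$ consists of $U\setminus[\sigma,\tau]$ and of the positions where at least three words are starred. The latter positions have weight at least $\ell_3/2$, by Proposition~\ref{prop:greedy}(iii). The positions where exactly one word is starred also lie in $E$, and have weight at least $\max\{0,\ell_1-\ell_2-2\ell_3\}$. Hence $\|E\|\ge\frac16(\ell_1-\ell_2+\ell_3)$, and so
\[
\|E\|\ge\tfrac1{12}(\ell_1-\ell_2+\ell_3)+\tfrac12\,\bigl|U\setminus[\sigma,\tau]\bigr| .
\]
The sum of $2^{-|U\setminus[\sigma,\tau]|/2}$ over the subintervals $[\sigma,\tau]$ of $U$ is $O(1)$. Once the type of weight $\ell_1$ is chosen, the sum of $2^{-(\ell_1-\ell_2+\ell_3)/12}$ over the other three types is $O(1)$, by Proposition~\ref{prop:greedy}(ii). There are thus $O(n_0^2s)=O(n_0^2k/\log k)$ such tuples, which completes the proof.
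\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:upper} and \eqref{eq:CEK} determine $\qd(n)$ up to $O(n^2)$ when $n$ is a power of two, but we have not found its exact value. Is it given by \eqref{eq:CEK} for all large powers of two? Our proof does not follow the terms of order $n^2$, and the shape of the trees near their roots affects these terms.

For general $n$, the gap between Theorems~\ref{thm:upper} and~\ref{thm:lower} is $O(n^2\log n/\log\log n)$. It comes from the number of blocks needed to represent $n$ in Proposition~\ref{prop:greedy}, each of which costs $O(n^2)$. It would be interesting to decide whether this loss is necessary for most $n$, in which case the fourth term of $\qd(n)$ would depend on the arithmetic of $n$.

\end{document}
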